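# Sharp growth rates for the defocusing wave equation with a time-dependent potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u+q(t,x)u+|u|^{p-1}u=0$ in $\mathbb R^3$, with $q$ compactly supported in $x$. Petkov and Tzvetkov proved that the energy is $O(t^{(p+1)/(p-1)})$ for $3\le p<5$. We prove that it is $O(t)$ for every bounded $q$ and all $1<p\le5$. For $3\le p\le5$ we show that this is optimal, even for smooth, nonnegative, time-periodic potentials, and we find the optimal growth of the $L^2$ norm. For the cubic equation with smooth decaying data, every Sobolev norm is $O(t^{1/2})$ up to logarithms, and the exponent $1/2$ is optimal.

## 1. Introduction

Consider
$$u_{tt}-\Delta u+q(t,x)u+|u|^{p-1}u=0,\qquad (u,u_t)(0)=f=(f_1,f_2)\in\mathcal H=H^1(\mathbb R^3)\times L^2(\mathbb R^3).\tag{1}$$
Throughout, $q\in L^\infty(\mathbb R\times\mathbb R^3)$ is real and vanishes for $|x|>\rho$, where $\rho\ge1$. A solution satisfies $(u,u_t)\in C_t\mathcal H$ and $u\in L^5_{t,\rm loc}L^{10}_x$. It may be complex if $p<5$, and is real if $p=5$. Put
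$$e=\tfrac12|u_t|^2+\tfrac12|\nabla u|^2+\tfrac1{p+1}|u|^{p+1},\qquad E(t)=\int e\,dx,\qquad E_R(t)=\int_{|x|\le R}e\,dx,$$
and $\langle x\rangle=1+|x|$. We consider $t\ge0$. Negative times follow by time reversal.

### Previous results

Without the nonlinearity, a smooth time-periodic $q\ge0$ can cause exponential growth, as shown by Colombini, Petkov and Rauch [3]. For smooth time-periodic $q\ge0$ and $3\le p<5$, Petkov and Tzvetkov [1, Theorem 2] proved that (1) is globally well posed, with
$$E(t)\lesssim(1+t)^{\frac{p+1}{p-1}},\qquad \|u(t)\|_2\lesssim(1+t)^{1+\frac{p+1}{2(p-1)}}.$$
(Their exponent $r$ is our $p-1$.) For $p=3$ both bounds are $(1+t)^2$. In [2] they noted that periodicity can be replaced by uniform bounds on the derivatives of $q$. They also bounded the $H^k$ norms for $p=3$ by $(1+t)^{m_k}$, for some $m_k\ge2$.

To my knowledge these are the best previous bounds. Neither paper gives a solution of (1) with unbounded energy. The authors of [1] also remark that they know no nontrivial solution that stays bounded in $\mathcal H$.

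### New results

**Theorem 1.** *Let $1<p\le5$. Then (1) is globally well posed in $\mathcal H$. The following hold, with $C$ depending only on $p$, $\rho$ and $\|q\|_\infty$.*

*(a) $E(t)\le2E(0)+Ct$.*

*(b) If $p>2$, then for all $R\ge1$,*
$$\|u(t)\|_{p+1}^{p+1}\le C(1+E(0)),\qquad E_R(t)\le C(R+E(0)).$$
*The upper limits of these quantities as $t\to\infty$ are at most $C$ and $CR$, whatever the data. Moreover,*
$$\|u(t)\|_2\le\|f_1\|_2+C(1+E(0))^{1/2}t\qquad\text{and}\qquad\|u(t)\|_2=o(t).$$

*(c) If $p>2$ and $\int|x|^2e(0,x)\,dx<\infty$, then $\|(u,u_t)(t)\|_{\mathcal H}\le C_f(1+t)^{1/2}$.*

Here and below, $C_f$ may depend on the data and on $q$.

**Theorem 2.** *Let $p=3$ and $k\ge2$. Assume that $\partial_x^\alpha q\in L^\infty$ for $|\alpha|\le k-1$, that $f\in H^k\times H^{k-1}$, and that*
$$|f_1|\lesssim\langle x\rangle^{-2},\qquad|\nabla f_1|+|f_2|\lesssim\langle x\rangle^{-3}.\tag{2}$$
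*Then*
$$\|u(t)\|_{H^k}+\|u_t(t)\|_{H^{k-1}}\le C_{f,k}(1+t)^{1/2}\log^{7k/2}(2+t).$$

**Theorem 3.** *Let $3\le p\le5$. There are a smooth time-periodic $q\ge0$, compactly supported in $x$, real data as in Theorem 1(c), and constants $c_1,c_2>0$ such that*
$$E(t)=c_1t+O(\log(2+t)),\qquad\|u(t)\|_2^2=c_2t+O(\log(2+t)).$$
*If $p=3$, the data satisfy the hypotheses of Theorem 2 for every $k$.*

**Theorem 4.** *Let $3\le p\le5$, and let $q$ be any potential as above.*

*(a) There are nonzero solutions with $\sup_{t\ge0}\|(u,u_t)(t)\|_{\mathcal H}<\infty$.*

*(b) For every positive function $\vartheta(t)\to0$, some solution satisfies $\limsup_{t\to\infty}\|u(t)\|_2/(t\vartheta(t))=\infty$.*

Thus the growth rates in Theorem 1 are optimal throughout the range of [1], and also for the energy-critical power $p=5$. We do not claim optimality for $p<3$. Theorem 2 is optimal up to the logarithm, but it needs the decay (2), which [2] does not.

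**Methods.** Theorem 1(a) couples the energy identity with a Morawetz estimate [4]. A similar coupling is used for a forced wave equation in [5]. The main step for (b) and (c) is a uniform bound on the inward energy, a notion due to Shen [6]. It comes from a time-dependent version of the $r^\gamma$ multipliers of Dafermos and Rodnianski [7], which Yang [8] applied to the case $q=0$. The passage from flux bounds to pointwise bounds in Section 5 follows the strategy of Jörgens [9] and Yang [10]. For Theorem 3 we construct a time-periodic radiating solution and cut it off along a light cone.

## 2. A weighted energy inequality

Write $x=r\omega$, $d\nu=dr\,d\omega=r^{-2}dx$, $\psi=ru$, $L=\partial_t+\partial_r$ and $\underline L=\partial_t-\partial_r$. Define
$$A=|L\psi|^2,\quad B=|\underline L\psi|^2,\quad W=r^{-2}|\nabla_\omega\psi|^2,\quad P=\tfrac2{p+1}r^{1-p}|\psi|^{p+1},\quad V=W+P.$$
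With $\sigma=\min(2,p-1)$, set
$$D=\frac{2W+(p-1)P}{r}\ge\frac{\sigma V}r.$$
Since $|\psi_r|^2=r^2|u_r|^2+\partial_r(r|u|^2)$, we have
$$4E=\int(A+B+2V)\,d\nu,\qquad4E_R\le\int_{r\le R}(A+B+2V)\,d\nu.\tag{3}$$

Put $S=2|q\psi L\psi|$ and $\underline S=2|q\psi\underline L\psi|$. For $r\le\rho$ we have $|\psi|^{p+1}\le CP$. Since $p>1$, Young's inequality gives, for every $\epsilon>0$,
$$S\le\big(\epsilon(A+V)+C_\epsilon\big)1_{r\le\rho},\qquad\underline S\le\big(\epsilon(B+V)+C_\epsilon\big)1_{r\le\rho}.\tag{4}$$

Given a point $(T,x_0)$, write $d=|x-x_0|$ and $\kappa=\partial_rd\in[-1,1]$. Integrals over its backward light cone $\Gamma$ are defined by $\int_\Gamma g=\int_{d\le T}g(T-d,x)\,dx$.

**Lemma 5.** *Let $a\ge b\ge0$ be bounded Lipschitz functions of $(t,r)$. For a solution of (1), set*
$$\mathcal E(t)=\int\big[a(A+V)+b(B+V)\big]d\nu,$$
$$\mathcal R=(\underline La)A+(Lb)B+(La+\underline Lb)V-(a-b)D+aS+b\underline S.$$
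*Then, for $t_1\le t_2$,*
$$\mathcal E(t_2)\le\mathcal E(t_1)+\int_{t_1}^{t_2}\!\!\int\mathcal R\,d\nu\,dt.\tag{5}$$
*If $u$ is continuous, then also*
$$\tfrac2{p+1}\int_\Gamma\big[(1+\kappa)a+(1-\kappa)b\big]|u|^{p+1}\le\mathcal E(0)+\iint_{0\le t\le T-d}\max(\mathcal R,0)\,d\nu\,dt.\tag{6}$$

*Proof.* First let $u$ be smooth in $x$ and solve $u_{tt}-\Delta u+|u|^{p-1}u=g$. Then
$$\underline LL\psi-r^{-2}\Delta_\omega\psi+r^{1-p}|\psi|^{p-1}\psi=rg.$$
Multiply by $2\overline{L\psi}$ or by $2\overline{\underline L\psi}$, and take real parts:
$$\underline LA+LV+D-2r^{-2}\operatorname{div}_\omega\operatorname{Re}(\overline{L\psi}\,\nabla_\omega\psi)=2\operatorname{Re}(rg\overline{L\psi}),$$
$$LB+\underline LV-D-2r^{-2}\operatorname{div}_\omega\operatorname{Re}(\overline{\underline L\psi}\,\nabla_\omega\psi)=2\operatorname{Re}(rg\overline{\underline L\psi}).$$
Multiply these identities by $a$ and $b$, add, and integrate. At $r=0$ we have $A=B=|u(t,0)|^2$ and $V=0$. So the boundary contributes $-4\pi(a-b)|u(t,0)|^2\le0$ to $\mathcal E'$. This gives (5) when $g=-qu$.

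For (6), use the weights $a\beta$ and $b\beta$, where $\beta=\beta(t+d)$ is a smooth nonincreasing cutoff. Since $|r^{-1}\nabla_\omega d|^2=1-\kappa^2$, the new terms from the first identity are at most
$$-a|\beta'|\Big[(1-\kappa)A+(1+\kappa)V-2\sqrt{(1-\kappa^2)AW}\Big]\le-a|\beta'|(1+\kappa)P.$$
In the same way, those from the second identity are at most $-b|\beta'|(1-\kappa)P$.

For a general solution, apply these inequalities to spatial mollifications $u_n$ of $u$. As $u\in L^p_{t,\rm loc}L^{2p}_x$, the corresponding sources $g_n$ tend to $-qu$ in $L^1_{t,\rm loc}L^2_x$. By the Hardy and Sobolev inequalities, $A$, $B$ and $V$ converge in $L^1(d\nu)$, locally uniformly in $t$. Fatou's lemma handles the nonnegative term $(a-b)D$. This proves (5). Letting $\beta$ increase to $1_{(-\infty,T)}$ then proves (6). ∎

## 3. The linear bound and global existence

**Proof of Theorem 1(a).** Take $a=1+m$ and $b=1-m$, where
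$$m(r)=\frac13\Big(\frac{1+\min(r,\rho)}{1+\rho}\Big)^{\sigma/2}.$$
Then $0\le m'\le\sigma m/(2r)$, and $m'\ge c>0$ on $(0,\rho)$. By (4),
$$\mathcal R\le-m'(A+B+2V)+2(S+\underline S)\le C1_{r\le\rho}.\tag{7}$$
By (3), $\frac83E\le\mathcal E\le\frac{16}3E$. So (5) gives (a) on the interval of existence. ∎

**Well-posedness.** Write $\partial=\nabla_{t,x}$. We use the standard Strichartz estimate
$$\|\partial v\|_{L^\infty L^2}+\|v\|_{L^5L^{10}}\lesssim\|\partial v(0)\|_2+\|v_{tt}-\Delta v\|_{L^1L^2},$$
together with $\|qv\|_2\le C\|\nabla v\|_2$. The usual contraction argument gives local existence, uniqueness (also in backward cones), and continuous dependence. If $p<5$, then on a time interval $I$,
$$\|u\|_{L^pL^{2p}}\le|I|^{\frac1p-\frac15}\big(\|u\|_{L^5L^2}+\|u\|_{L^5L^{10}}\big).$$
So the existence time depends only on the $\mathcal H$ norm, and (a) gives global existence.

For $p=5$ we use the following theorem [11, 12]: when $q=0$, each real finite-energy solution $v$ is global, and $\|v\|_{L^5(\mathbb R;L^{10})}$ is bounded by a nondecreasing function of its energy.

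Let $v$ have the same data as $u$ at time $t_0$, with energy at most $E_*$. Split $[t_0,t_0+\tau]$ into at most $N(E_*,\eta)$ intervals on which $\|v\|_{L^5L^{10}}\le\eta$. Let $Z_j$ be the above Strichartz norm of $u-v$ on the $j$-th interval, with $Z_0=0$. Then
$$Z_j\le C\big(Z_{j-1}+\eta^4Z_j+Z_j^5+\tau(E_*^{1/2}+Z_j)\big).$$
Fix $\eta$ small, and then $\tau=\tau(E_*)$ small. A continuity argument keeps every $Z_j$ small, so $u$ extends to $t_0+\tau$. Again (a) gives global existence.

## 4. Proof of Theorem 1(b) and (c)

Let $p>2$, so that $\sigma>1$. The inward energy outside the ball of radius $R$ is
$$J(t,R)=\int_{r\ge R}(A+V)\,d\nu.$$

### 4.1. The inward energy is bounded

Fix $T,R>0$ and $1<\gamma\le\sigma$. On $[0,T]$ take $b=0$ and
$$a=h:=\min\Big(1,\frac{2r}{\ell+r}\Big)^\gamma,\qquad\ell=T+R-t.$$
For $r\ge\ell$ we have $h=1$. For $r<\ell$,
$$Lh=\frac{\gamma h}r,\qquad\underline Lh=-\frac{\gamma h}r\cdot\frac{\ell-r}{\ell+r}.$$
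Hence, almost everywhere,
$$\mathcal R\le-\frac hr\Big[\gamma\frac{(\ell-r)_+}{\ell+r}A+(\sigma-\gamma)V\Big]+hS.\tag{8}$$

Choose $\gamma=(1+\sigma)/2$. If $\ell\ge2\rho$ and $r\le\rho$, then $(\ell-r)/(\ell+r)\ge1/3$. So for $\ell\ge2\rho$, (4) and (8) give
$$\mathcal R\le Ch1_{r\le\rho}\le C\ell^{-\gamma}1_{r\le\rho}.$$
Since $\gamma>1$, the integral of this over those times is at most $C(1+R)^{1-\gamma}$, uniformly in $T$.

The case $\ell<2\rho$ occurs only when $R<2\rho$, on a final time interval of length at most $2\rho$. There $\mathcal R\le h(A+V)+C1_{r\le\rho}$, and we apply Gronwall's inequality.

Since $h(T,r)=1$ for $r\ge R$, we obtain
$$J(T,R)\le C\int\min\Big(1,\frac{2r}{T+R}\Big)^\gamma(A+V)\big|_{t=0}\,d\nu+C(1+R)^{1-\gamma}.$$
This extends to $R=0$ by taking limits. The integral is at most $4E(0)$, and it tends to $0$ as $T\to\infty$ by dominated convergence. Therefore
$$J(t,0)\le C(1+E(0)),\qquad\limsup_{t\to\infty}J(t,R)\le C(1+R)^{1-\gamma}.\tag{9}$$
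As $\int P\,d\nu=\frac2{p+1}\|u\|_{p+1}^{p+1}$, the claims about the $L^{p+1}$ norm follow.

### 4.2. Local energy

Let $\zeta_0$ equal $1$ on $(-\infty,1]$, equal $0$ on $[2,\infty)$, and be affine in between. Put $\zeta=\zeta_0((r+T-t)/R)$, so that $L\zeta=0$ and $0\le\underline L\zeta\le2/R$. For $a=\zeta(1+m)$ and $b=\zeta(1-m)$, (7) gives
$$\mathcal R\le C1_{r\le\rho}+CR^{-1}(A+V).$$
Apply (5) on $[t_1,T]$, with $t_1=\max(0,T-2R)$. The weights vanish at time $T-2R$, so by (3),
$$E_R(T)\le C\Big(E(0)1_{T<2R}+R+\sup_{t_1\le t\le T}J(t,0)\Big).$$
With (9), this proves both claims about $E_R$.

### 4.3. The $L^2$ norm

Since $\operatorname{Re}\int\bar\psi\psi_r\,d\nu=0$, we have
$$\frac d{dt}\|u\|_2^2=2\operatorname{Re}\int\bar\psi\,L\psi\,d\nu.$$
Cauchy–Schwarz and (9) give the linear bound on $\|u(t)\|_2$.

Now split the integral at $r=R$. The inner part is bounded in time, because $\|u\|_{p+1}$ and $J(t,0)$ are. The outer part is at most $C_f(1+t)J(t,R)^{1/2}$. By (9),
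$$\limsup_{t\to\infty}t^{-2}\|u(t)\|_2^2\le C_f(1+R)^{(1-\gamma)/2}.$$
Letting $R\to\infty$ completes the proof of (b).

### 4.4. Localized data

Assume $\int|x|^2e(0,x)\,dx<\infty$. Then $\int(1+r^2)(A+B+2V)\,d\nu<\infty$ at $t=0$. By (4), (9), part (b) and the inequality $|\underline L\psi|\le|L\psi|+2r|u_t|$,
$$\sup_{t\ge0}\int(S+\underline S)\,d\nu\le C_f.\tag{10}$$
We can now use (8) with $\gamma=\sigma$. It gives $\int\mathcal R\,d\nu\le C_f(1+\ell)^{-\sigma}$, and hence
$$J(t,R)\le C_f(1+R)^{1-\sigma}\qquad(t,R\ge0).\tag{11}$$
In particular,
$$\int_{r\le R}r^\sigma V\,d\nu\le\sigma\int_0^Ry^{\sigma-1}J(t,y)\,dy\le C_fR.\tag{12}$$
We claim that
$$\int_{|x|\le R}|u(t)|^2dx\le C_fR\qquad(t,R\ge0).\tag{13}$$

If $p\le3$, then $r^\sigma P=\frac2{p+1}|\psi|^{p+1}$, and (13) follows from (12) by Hölder's inequality.

If $p>3$, then $\sigma=2$. Let $\psi^\circ$ be the spherical mean of $\psi$. Poincaré's inequality on $S^2$ and (12) give $\int_{r\le R}|\psi-\psi^\circ|^2d\nu\le C_fR$. So it suffices to show that $\psi^\circ$ is bounded.

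We have $\underline LL\psi^\circ=G$ and $\psi^\circ(t,0)=0$, where $G$ is the spherical mean of $-q\psi-r^{1-p}|\psi|^{p-1}\psi$. The data of $\psi^\circ$ lie in $L^\infty\times L^1$, because $\psi^\circ(0)\in H^1$ and $(1+r)\psi^\circ_t(0)\in L^2$. By d'Alembert's formula,
$$|\psi^\circ(T,r)|\le C_f+\frac12\int_0^T\!\!\int_{y\ge|T-r-t|}|G(t,y)|\,dy\,dt\le C_f+\int_0^\infty\Big(\sup_{t\ge0}\int_R^\infty|G(t,y)|\,dy\Big)dR.$$
By Hölder's inequality and (11), the expression in parentheses is at most
$$C_f1_{R\le\rho}+C_f(1+R)^{-\frac p{p+1}}R^{-\frac{p-2}{p+1}}.$$
This is integrable on $(0,\infty)$ because $p>3$. So (13) holds.

It remains to treat the region $|x|\ge2T$, for $T\ge2\rho$. Take $a=b=1-\zeta_0(2(r-t)/T)$. These weights vanish on the support of $q$, and $\mathcal R=(\underline La)(A+V)\le0$. Thus $J(t,T+t)\le C_fT^{-2}$. Integrating $L\psi$ along outgoing rays gives
$$\|u(T)\|_{L^2(|x|\ge2T)}\le\|f_1\|_2+\int_0^TJ(t,T+t)^{1/2}dt\le C_f.$$
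Together with (13) and (a), this proves (c). ∎

## 5. Proof of Theorem 2

The $H^k\times H^{k-1}$ regularity persists, by the standard estimate $\||u|^2u\|_{H^{k-1}}\lesssim\|u\|_{H^1}^2\|u\|_{H^k}$ (see [2, §2]). In particular, $u$ is continuous and bounded on bounded time intervals. By (2), Section 4.4 applies, with $\sigma=2$. Fix $T_*>0$ and put $\Lambda=\log(2+T_*)$.

### Step 1: flux through backward cones

Let $T\le T_*$ and $x_0\in\mathbb R^3$. Put $s=T-|x_0|$ and $z=r(1+\kappa)$. We claim that
$$\int_\Gamma(1+z)|u|^4\le C_f\Lambda.\tag{14}$$

In the solid cone $t+d\le T$ we have $t-r\le s$. Also $d-r\kappa=-x_0\cdot(x-x_0)/d\le|x_0|$. So on $\Gamma$,
$$s-t=d-|x_0|\le r\kappa.\tag{15}$$

For $R\ge1$, apply (6) with $b=0$ and
$$a=\Big(\frac{2r}{\max(2r,\ell+r,R)}\Big)^2,\qquad\ell=s+R-t.$$
In the solid cone $\ell+r\ge R$, so the computation (8) gives $\mathcal R\le aS$ there. At points of the solid cone where $S\ne0$, we have $t\le s+\rho$ and $a\le4\rho^2(R+(s-t)_+)^{-2}$. Moreover $a\le4r^2/R^2$ at $t=0$. By (10), the right side of (6) is at most $C_f/R$.

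By (15), $a\ge4/9$ on $\Gamma\cap\{r\ge R\}$. Hence
$$\int_{\Gamma\cap\{R\le r\le2R\}}z|u|^4\le C_f.$$
On $\Gamma$, the variable $r$ ranges over an interval of length at most $2T$. So $O(\Lambda)$ such regions cover $\Gamma\cap\{r\ge1\}$. Since $z>2$ implies $r>1$, this bounds the part of (14) where $z>2$.

Where $z\le2$, (15) gives $t-r-s\ge-2$ on $\Gamma$. Apply (6) with $a=b=\zeta_0(s+r-t-1)$, which equals $1$ there and vanishes for $t-r-s\le-3$. In the solid cone, the terms $S$ and $\underline S$ contribute only for $s-3\le t\le s+\rho$. By (10) and (11), the right side of (6) is at most
$$C_f+2\int_{\max(0,s-3)}^TJ\big(t,(t-s)_+\big)\,dt\le C_f\Lambda.$$
This proves (14).

### Step 2: pointwise decay

We show that
$$|u(t,x)|\le C_f\Lambda^{5/4}\langle x\rangle^{-1/2}\qquad(0\le t\le T_*).\tag{16}$$

Let $x_0\ne0$. On the sphere $|x-x_0|=d$ we have $z=((d+r)^2-|x_0|^2)/(2d)$. The area measure has density $2\pi rd/|x_0|$ in the variable $r$, and so has density at most $2\pi d^2/|x_0|$ in the variable $z$. Combining this with the total area $4\pi d^2$ gives, for all $x_0$ and $\lambda>1$,
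$$\int_{|x-x_0|=d}(1+z)^{-\lambda}\le\frac{C_\lambda d^2}{\langle x_0\rangle}.\tag{17}$$

The mean of $\langle x\rangle^{-n}$ over the sphere $|x-x_0|=T$ is
$$\frac1{2T|x_0|}\int_{|T-|x_0||}^{T+|x_0|}\frac{r\,dr}{(1+r)^n}.$$
Taking $n=2,3$, we see from (2) and Kirchhoff's formula that the free wave with data $f$ is $O(\langle x_0\rangle^{-1})$. Since $|qu|\le C(1_{r\le\rho}+|u|^3)$, Duhamel's formula gives
$$|u(T,x_0)|\le\frac{C_f}{\langle x_0\rangle}+C\int_\Gamma\frac{|u|^3}d.$$

Put $d_0=\langle x_0\rangle/2$. By Hölder's inequality, (14) and (17),
$$\int_{\Gamma,\ d\ge d_0}\frac{|u|^3}d\le C_f\Lambda^{3/4}\Big(\int_{d\ge d_0}\frac{dx}{(1+z)^3d^4}\Big)^{1/4}\le C_f\Lambda^{3/4}\langle x_0\rangle^{-1/2},$$
$$\int_{\Gamma,\ d\le d_0}\frac{|u|^{5/2}}d\le C_f\Lambda^{5/8}\Big(\int_{d\le d_0}\frac{dx}{(1+z)^{5/3}d^{8/3}}\Big)^{3/8}\le C_f\Lambda^{5/8}\langle x_0\rangle^{-1/4}.$$
Let $M_n$ be the supremum of $\min(\langle x\rangle,n)^{1/2}|u|$ over $[0,T_*]\times\mathbb R^3$, which is finite. Since $\langle x\rangle\ge\langle x_0\rangle/2$ when $d\le d_0$, we obtain
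$$M_n\le C_f\big(\Lambda^{3/4}+\Lambda^{5/8}M_n^{1/2}\big).$$
So $M_n\le C_f\Lambda^{5/4}$ uniformly in $n$, which is (16).

### Step 3: derivatives

Let $\Omega_i=[0,T_*]\times\{2^i\le\langle x\rangle<2^{i+1}\}$ for $i\ge0$, and set
$$\|v\|_X=\|v\|_{L^\infty([0,T_*];L^2)}+\sup_i2^{-i/2}\|v\|_{L^2(\Omega_i)}.$$
The local energy estimate for the flat wave equation (see [13]) states that if $v_{tt}-\Delta v=G_1+G_2$, then, uniformly in $T_*$,
$$\|\partial v\|_X\lesssim\|\partial v(0)\|_2+\sum_i2^{i/2}\|G_1\|_{L^2(\Omega_i)}+\|G_2\|_{L^1L^2}.\tag{18}$$

Put $X_j=\sum_{|\alpha|\le j}\|\partial_x^\alpha u\|_X$. Theorem 1(c) and (13) give $X_0\le C_f(1+T_*)^{1/2}$.

Let $j\le k-1$, and let $Q$ be a unit cube with centre $x_Q$. Moser's inequality $\||u|^2u\|_{H^j(Q)}\lesssim\|u\|_{L^\infty(Q)}^2\|u\|_{H^j(Q)}$ and (16) give
$$\|qu+|u|^2u\|_{H^j(Q)}\le C_{f,k}\Lambda^{5/2}\langle x_Q\rangle^{-1}\|u\|_{H^j(Q)}.$$
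Apply (18) to $\partial_x^\alpha u$ for $|\alpha|\le j$. Put the part of the source with $\langle x\rangle\le2+T_*$ into $G_1$, and the rest into $G_2$. The sum in (18) then has $O(\Lambda)$ nonzero terms. Each of them, and also $\|G_2\|_{L^1L^2}$, is at most $C_{f,k}\Lambda^{5/2}X_j$. Hence
$$X_{j+1}+\|u_t\|_{L^\infty H^j}\le C_{f,k}\big(1+\Lambda^{7/2}X_j\big).$$
Induction on $j$ proves Theorem 2. ∎

## 6. Proofs of Theorems 3 and 4

Let $3\le p\le5$. For real radial $u=\psi/r$ and radial $q$, equation (1) becomes
$$\underline LL\psi+q\psi+\mathcal N(\psi)=0,\qquad\psi(t,0)=0,\qquad\text{where }\mathcal N(\psi)=r^{1-p}|\psi|^{p-1}\psi.\tag{19}$$
We call $\psi$ *antiperiodic* if $\psi(t+\pi,r)=-\psi(t,r)$.

### 6.1. A linear radiating solution

**Lemma 6.** *There are smooth real functions $q_0(t,r)$ and $\Psi_0(t,r)$, and a radius $\rho\geq 1$, such that $\underline LL\Psi_0+q_0\Psi_0=0$ and:*

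- *$q_0\ge0$ is $\pi$-periodic in $t$, equals $1$ near $r=0$, and vanishes for $r\ge\rho$;*
- *$\Psi_0$ is antiperiodic, vanishes at $r=0$, and is nonzero almost everywhere;*
- *$\Psi_0=c\sin(t-r+s_0)$ for $r\ge\rho$, with constants $c>0$ and $s_0$.*

*Proof.* Choose a smooth $\alpha(r)$ that is positive for $r>0$, is a multiple of $r$ near $0$, and equals $1$ on a neighbourhood of $[r_1,\infty)$ for some $r_1$. After a dilation we may assume $1+\alpha''/\alpha\ge0$.

Choose a smooth $\theta\ge0$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. Let $g''=(\theta-1)g$, with $g(y)=e^{-iy}$ for $y\ge1$. Then $\operatorname{Im}(\bar gg')\equiv-1$. So $g$ never vanishes, and $g=g_0+g_1y$ for $y\le0$, with $g_1\ne0$. For $0\le r\le N$,
$$\frac{g(r-N)}{g(-N)}=1+z_Nr,\qquad z_N=\frac{g_1}{g_0-g_1N}\to0\quad(N\to\infty).$$

Let $I=[r_1,r_1+1]$, and let $\chi_0$ be smooth, equal to $0$ near $r_1$ and to $1$ near $r_1+1$. For large $N$ define
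$$\varphi(r)=\begin{cases}\alpha(r),&r\le r_1,\\1+z_Nr\chi_0(r),&r\in I,\\g(r-N)/g(-N),&r\ge r_1+1.\end{cases}$$
This function is smooth, and nonzero for $r>0$. Write $\varphi=\beta e^{-i\tau}$, with $\beta>0$ and with $\tau=0$ for $r\le r_1$. As $N\to\infty$, we have $\beta\to1$ and $\tau\to0$ in $C^\infty(I)$.

The derivative of $\beta^2\tau'=-\operatorname{Im}(\bar\varphi\varphi')$ is supported in the interior of $I$. So we can define a smooth function $\mu$ by
$$\mu=-\frac{(\beta^2\tau')'}{4\beta^2(1-\tau'^2)}\ \text{ on }I,\qquad\mu=0\ \text{ elsewhere}.$$
It tends to $0$ in $C^\infty$ as $N\to\infty$. With $s=t-\tau(r)$, set
$$\Psi_0=\phi(s,r):=\beta(r)\sin s\,\big(1+\mu(r)\sin2s\big).$$
In the coordinates $(s,r)$,
$$\underline LL\Psi_0=(1-\tau'^2)\phi_{ss}+2\tau'\phi_{sr}+\tau''\phi_s-\phi_{rr}.$$
At $s=0$ this equals $4(1-\tau'^2)\beta\mu+2\tau'\beta'+\tau''\beta=0$. By antiperiodicity it vanishes wherever $\sin s=0$. Hence, for large $N$, the function $q_0=-\underline LL\Psi_0/\Psi_0$ is smooth and $\pi$-periodic.

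For $r\le r_1$ we have $q_0=1+\alpha''/\alpha$. For $r\ge r_1+1$ we have $\Psi_0=\operatorname{Im}(e^{it}\varphi)$ and $q_0=\theta(r-N)$. On $I$ we have $\phi\to\sin s$ in $C^\infty$, so $q_0\to1$ uniformly there. Fix $N$ large and take $\rho=N+1$. ∎

### 6.2. A nonlinear radiating solution

**Lemma 7.** *For small $\epsilon>0$ there are a smooth, radial, $\pi$-periodic $q\ge0$, vanishing for $r\ge\rho$, and an antiperiodic $C^1$ solution $\Psi$ of (19) with $|\Psi|+|\partial\Psi|\le C\epsilon$. For some antiperiodic $F\in C^1(\mathbb R)$ with $F\not\equiv0$, and all $r\ge\rho$,*
$$\Psi=F(t-r)+O(\epsilon/r),\qquad\underline L\Psi=2F'(t-r)+O(\epsilon/r),\qquad L\Psi=O(\epsilon/r^2).\tag{20}$$

*Proof.* Let $Y$ and $Z$ be the Banach spaces of real continuous antiperiodic functions on $\mathbb R\times[0,\infty)$ with norms
$$\|\Phi\|_Y=\sup\frac{|\Phi|}{\min(r,1)^{9/10}},\qquad\|G\|_Z=\sup\,(1+r)^2|G|.$$
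Since $3\le p\le5$, the map $\mathcal N:Y\to Z$ is $C^1$. For $G\in Z$ define
$$\mathcal GG(t,r)=\frac12\int_0^\infty\!\!\int_{t-r-y}^{t-|r-y|}G(t',y)\,dt'\,dy.$$
By antiperiodicity, the integral of $G(\cdot,y)$ over any interval is at most $\pi\sup|G(\cdot,y)|$ in absolute value. So $\mathcal GG$ is bounded. It vanishes at $r=0$ and is $C^1$, with
$$\begin{aligned}L\mathcal GG&=\int_r^\infty G(t+r-y,y)\,dy,\\ \underline L\mathcal GG&=\int_0^rG(t-r+y,y)\,dy-\int_0^\infty G(t-r-y,y)\,dy.\end{aligned}\tag{21}$$
Thus $\underline LL\mathcal GG=G$ and $\|\mathcal GG\|_{C^1}\le C\|G\|_Z$. In particular, $\mathcal G:Z\to Y$ is bounded.

*The linearized operator.* Put $K\Phi=\mathcal G(q_0\Phi)$. Suppose $\Phi_n\in Y$ are uniformly bounded on $r\le\rho$. Then the $K\Phi_n$ are uniformly Lipschitz, vanish at $r=0$, and depend only on $t-r$ for $r\ge\rho$. By Arzelà–Ascoli, and because $9/10<1$, they are precompact in $Y$. In particular, $K$ is compact.

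We have $\Psi_0+K\Psi_0=0$. Indeed, this function $v$ satisfies $\underline LLv=0$, and $Lv=0$ for $r\ge\rho$. Hence $Lv\equiv0$, and $v(t,0)=0$ gives $v\equiv0$.

Let $\mathcal B$ be the space of smooth real functions $b(t,r)$ that are $\pi$-periodic in $t$ and compactly supported in $r\in(0,\infty)$. Given $\Phi\in Y$, there are $b_n\in\mathcal B$ such that $b_n\Psi_0\to\Phi$ boundedly and almost everywhere on $r\le\rho$. To get them, approximate $\Phi$ by smooth antiperiodic functions that vanish near the zero set of $\Psi_0$, and divide by $\Psi_0$. By dominated convergence and the precompactness above, $K(b_n\Psi_0)\to K\Phi$ in $Y$. So $K(\mathcal B\Psi_0)$ is dense in $KY$.

The space $(1+K)Y$ is closed and of finite codimension, and $(1+K)Y+KY=Y$. The image of $K(\mathcal B\Psi_0)$ in the quotient $Y/(1+K)Y$ is therefore a dense subspace, hence the whole quotient. So there is a finite-dimensional $\mathcal B_0\subset\mathcal B$ for which the map
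$$Y\times\mathcal B_0\to Y,\qquad(\Phi,b)\mapsto(1+K)\Phi+K(b\Psi_0)\tag{22}$$
is onto. Its kernel is finite-dimensional.

*The nonlinear solution.* The $C^1$ map
$$(\Phi,b,\lambda)\mapsto\Phi+K((1+b)\Phi)+\lambda\,\mathcal G\mathcal N(\Phi)$$
vanishes at $(\Psi_0,0,0)$, and its derivative in $(\Phi,b)$ there is (22). The implicit function theorem gives zeros $(\Phi_\lambda,b_\lambda,\lambda)$, with $(\Phi_\lambda,b_\lambda)\to(\Psi_0,0)$ as $\lambda\to0$. Take
$$\lambda=\epsilon^{p-1},\qquad\Psi=\epsilon\Phi_\lambda,\qquad q=q_0(1+b_\lambda).$$
For small $\epsilon$ we have $q\ge0$. Also $q$ is smooth in $(t,x)$, since it equals $1$ near $r=0$. Moreover $\Psi=\mathcal GG$, where $G=-q\Psi-\mathcal N(\Psi)$ and $\|G\|_Z\le C\epsilon$.

*Asymptotics.* Put $F(s)=\frac12\int_0^\infty\int_{s-y}^{s+y}G(t',y)\,dt'\,dy$. The first two relations in (20) follow from the definition of $\mathcal G$ and from (21). Since $\Psi/\epsilon\to\Psi_0$ uniformly, $F\not\equiv0$ for small $\epsilon$.

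For $y\ge\rho$, the first relation gives
$$G(t+r-y,y)=-y^{1-p}\big(|F|^{p-1}F\big)(t+r-2y)+O(\epsilon y^{-p}).$$
The function $|F|^{p-1}F$ is antiperiodic, so it has a primitive of size $O(\epsilon)$. Integration by parts in (21) gives $L\Psi=O(\epsilon r^{1-p})$, which implies the third relation. ∎

### 6.3. Passing to finite energy

Put $\xi=r-t$ and $\eta=r+t$, so that $\underline LL=-4\partial_\xi\partial_\eta$.

**Lemma 8.** *Let $\phi\in C^1([0,\infty)^2)$ be real and vanish for $r=0$ and for $\xi\ge\rho+1$. Assume that $q$ is radial or that $q\phi=0$. Suppose that*
$$H_0:=-\big(\underline LL\phi+q\phi+\mathcal N(\phi)\big)$$
*is continuous and supported in $\rho+\frac12\le\xi\le\rho+1$, and that $|\phi|\le\delta$ and $|H_0|\le\delta r^{-2}$. If $\delta\le\delta_0(p,\rho)$, there is $w\in C^1$, vanishing for $\xi\le\rho+\frac12$, such that $u=(\phi+w)/r$ is a solution of (1) for $t\ge0$. For $\xi\geq\rho$,*
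$$|w|\le\frac{C\delta}\eta,\qquad|\partial w|\le\frac{C\delta}{\xi\eta}.\tag{23}$$

*Proof.* On the region $\rho\le\xi\le\eta$ we solve
$$w(\xi,\eta)=\frac14\int_\rho^\xi\!\!\int_\eta^\infty H\,d\eta'\,d\xi',\qquad H=H_0+\mathcal N(\phi)-\mathcal N(\phi+w).\tag{24}$$
We work with continuous $w$ that vanish for $\xi\le\rho+\frac12$, with norm $\|w\|=\sup\eta|w|$. If $|H|\le\xi^{-2}\eta^{-2}$, the right side of (24) has norm at most $1/4$.

In this region $r\ge\max(1,\eta/2)$, $|\phi|\le C\delta/\xi$ and $|H_0|\le C\delta\xi^{-2}\eta^{-2}$. If $\|w\|,\|\tilde w\|\le M\delta\le1$, with $M\ge1$, then $p\ge3$ gives
$$|\mathcal N(\phi+w)-\mathcal N(\phi+\tilde w)|\le CM^2\delta^2\xi^{-2}\eta^{-2}\|w-\tilde w\|.$$
For $M$ large and then $\delta$ small, (24) is therefore a contraction on the ball $\|w\|\le M\delta$. Its fixed point has $|H|\le C\delta\xi^{-2}\eta^{-2}$. Differentiating (24) gives (23) and $\underline LLw=H$.

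Extend $w$ by zero. Then $qw=0$, so $\psi=\phi+w$ solves (19). We have
$$\|(u,u_t)\|_{\mathcal H}^2=4\pi\int_0^\infty(\psi^2+\psi_r^2+\psi_t^2)\,dr,$$
so $(u,u_t)\in C_t\mathcal H$ by (23). On bounded time intervals $u$ is bounded, and hence lies in $L^5L^{10}$. ∎

**Proof of Theorem 3.** Take $q$ and $\Psi$ from Lemma 7. Let $\chi(\xi)\in[0,1]$ be smooth, equal to $1$ for $\xi\le\rho+\frac12$ and to $0$ for $\xi\ge\rho+1$. For $\phi=\chi\Psi$ we find
$$H_0=2\chi'L\Psi+(\chi-\chi^p)\mathcal N(\Psi)=O(\epsilon r^{-2}).$$
So Lemma 8 applies for small $\epsilon$. By (23), the data satisfy (2) for large $|x|$. In particular, $\int|x|^2e(0,x)\,dx<\infty$.

By (23), the region $r\ge t+\rho$ contributes $O(1)$ to $E(t)$ and to $\|u(t)\|_2^2$. For $r\le t+\rho$ we have $ru=\Psi$, and the potential energy there is $O(1)$. Hence (3) and (20) give
$$E(t)=4t\int_0^\pi F'(s)^2ds+O(\log(2+t)),\qquad\|u(t)\|_2^2=4t\int_0^\pi F(s)^2ds+O(\log(2+t)).$$
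Both integrals are positive, because $F$ is antiperiodic and not identically zero.

It remains to prove regularity when $p=3$. Let $G$ be as in Lemma 7, and suppose that $\partial_t^iG\in Z$ for $i\le j$. For these $i$, the function $\partial_t^i\Psi=\mathcal G\partial_t^iG$ is bounded in $C^1$ and vanishes at $r=0$. Each term of $\partial_t^{j+1}(r^{-2}\Psi^3)$ has two factors of order at most $j$, and these absorb the singularity $r^{-2}$. So $\partial_t^{j+1}G\in Z$.

By induction, all time derivatives of $U=\Psi/r$ are bounded. Elliptic regularity, applied to $\Delta U=U_{tt}+qU+U^3$ and its time derivatives, shows that $U$ is smooth. For $r\ge\rho$, equation (19) shows that all derivatives of $\Psi$ are bounded.

The proof of (20), with $(F^3)^{(j)}$ in place of $F^3$, gives $\partial_t^jL\Psi=O(r^{-2})$. For $r\geq\rho$ we have $\partial_rL\Psi=\partial_tL\Psi+\mathcal N(\Psi)$. It follows that all derivatives of $H_0$ are $O(\xi^{-2}\eta^{-2})$.

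Now suppose that the derivatives of $w$ up to order $j$ are $O(1/\eta)$. Then those of $H$ up to order $j$ are $O(\xi^{-2}\eta^{-2})$. By (24), those of $w$ up to order $j+1$ are $O(1/\eta)$. So $f$ is smooth and all its derivatives are $O(\langle x\rangle^{-2})$. Hence $f\in H^k\times H^{k-1}$ for all $k$, and (2) holds. ∎

**Proof of Theorem 4.** (a) Take $\phi=\epsilon\phi_0(r-t)$, with $0\ne\phi_0\in C_c^\infty((\rho+\frac12,\rho+1))$. Then $q\phi=0$ for $t\ge0$, and $H_0=-\mathcal N(\phi)$. So Lemma 8 applies for small $\epsilon$. By (23), the solution is bounded in $\mathcal H$. It is nonzero, since $w\to0$ uniformly as $t\to\infty$.

(b) Choose $t_n\to\infty$ with $\vartheta(t_n)\le4^{-n}$. Choose disjoint balls $B_n\subset\{|x|>\rho\}$ of radii $R_n\ge2t_n$, and put $b_n=2^{-n}R_n^{-3/2}$. Take $R_n$ so large that $b_n^{p-1}t_n^{p+1}\le\frac12$. Let $f_1=0$ and $f_2=\sum_nb_n1_{B_n}\in L^2$.

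By uniqueness in cones, $u=y_n(t)$ in the cone of determinacy of $B_n$, where
$$y_n''+|y_n|^{p-1}y_n=0,\qquad y_n(0)=0,\qquad y_n'(0)=b_n.$$
Energy conservation for this equation gives $|y_n(t)|\le b_nt$. Therefore
$$y_n(t_n)\ge b_nt_n-b_n^pt_n^{p+2}\ge\tfrac12b_nt_n.$$
At time $t_n$ the cone contains a ball of radius $R_n/2$. So $\|u(t_n)\|_2\ge c2^{-n}t_n\ge c2^nt_n\vartheta(t_n)$. ∎
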